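# Common Zeros of Eisenstein Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\tau$ in the upper half-plane and even $k\ge4$, let
$$G_k(\tau)=\sum_{(m,n)\ne(0,0)}(m\tau+n)^{-k}.$$
By symmetry, $G_k$ vanishes at $i$ when $4\nmid k$, and at $\rho=e^{2\pi i/3}$ when $6\nmid k$. We prove that a point which is not $SL_2(\mathbb Z)$-equivalent to $i$ or $\rho$ is a zero of only finitely many $G_k$. More generally, let $\Lambda$ be any lattice in $\mathbb C$, and let $a$ be a periodic function on $\Lambda$ which transforms by a Dirichlet character under multiplication by integers. We prove that the set of $k$ for which
$$\sum_{\omega\in\Lambda\setminus\{0\}}a(\omega)\,\omega^{-k}=0$$
is the union of a finite set and of explicitly described residue classes modulo $2$, $4$ or $6$.

## §1. Introduction

The *Eisenstein series* of even weight $k\ge4$ is the function
$$G_k(\tau)=\sum_{(m,n)\ne(0,0)}(m\tau+n)^{-k},\qquad \operatorname{Im}\tau>0. \tag{1.1}$$
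Up to nonzero factors, the numbers $G_k(\tau)$ are the Laurent coefficients of the Weierstrass function of the lattice $\mathbb Z\tau+\mathbb Z$. The square and hexagonal lattices have extra rotations, and these force $G_k(i)=0$ for $4\nmid k$ and $G_k(\rho)=0$ for $6\nmid k$. We call a point *elliptic* if it is $SL_2(\mathbb Z)$-equivalent to $i$ or $\rho$.

Much is known about the other zeros. Rankin and Swinnerton-Dyer [15] showed that all zeros in the standard fundamental domain lie on the unit circle. Kohnen [11] showed that the non-elliptic ones are transcendental. Nozaki [13] proved that the zeros of $G_k$ and $G_{k+12}$ interlace, and further pairs of weights are treated by Griffin et al. [7].

Far less is known about coincidences between the zeros for unrelated weights. The values of the $j$-invariant at the non-elliptic zeros of $G_k$ are the roots of a polynomial $\varphi_k\in\mathbb Q[X]$, whose degree is $k/12+O(1)$. Computations of Gekeler [5] led to the conjecture that $\varphi_k$ is always irreducible. This would imply that
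$$\{k: G_k(\tau)=0\}\ \text{ is finite for every non-elliptic }\tau. \tag{1.2}$$
As far as we know, (1.2) has remained open. The difficulty is that on the arc between $i$ and $\rho$ the largest terms of (1.1) add up to $2(1+\tau^{-k})$. They can cancel to any accuracy if $\tau$ is sufficiently well approximated by roots of unity.

The corresponding questions for Legendre polynomials go back to Stieltjes, and have recently been answered. Kadets and Mangoubi [8] study common roots by interpolating $2$-adically in the degree, and Deng [3] proves that distinct Legendre polynomials have no common nonzero root.

For finite power sums $\sum c_rz_r^k$ the basic result is the Skolem–Mahler–Lech Theorem, see Lech [12]. It says that the exponents at which the sum vanishes form a finite set together with finitely many arithmetic progressions. Pinkus [14] used this theorem, and Laurent's extension of it, to characterize strictly Hermitian positive definite functions. His argument has two parts. The structure theorem turns an infinite set of vanishing exponents into full progressions. On a full progression the sum can then be separated according to the moduli of the $z_r$, and the pieces must vanish individually.

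We apply this plan to the infinite power sums
$$S_k=\sum_{\omega\in\Lambda\setminus\{0\}}a(\omega)\,\omega^{-k},\qquad k\ge3. \tag{1.3}$$
They are not linear recurrence sequences, so the structure theorem has to be proved for them. The moduli of the terms play a part here as well. If (1.3) vanishes infinitely often for no obvious reason, then $\Lambda$ contains two independent vectors of equal modulus. The elliptic curve $\mathbb C/\Lambda$ is then isogenous to a real curve, and a theorem of Elkies [4] supplies a prime of supersingular reduction. At such a prime Skolem's $p$-adic method applies to (1.3).

Section 2 contains the $p$-adic argument. Interpolation of Eisenstein series at supersingular primes is not a new idea. For Lubin–Tate groups and curves with complex multiplication it was developed by Katz [9], [10], Boxall [2], Schneider and Teitelbaum [17], and Bannai and Kobayashi [1]. Graham, van Hoften and Howe [6] give a Fourier theory for general $p$-divisible groups, including an Eisenstein measure. We borrow from this theory the decomposition of a function by characters of the formal group. We need an exact analytic formula, with no error term, and we give a direct proof of one.

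In Section 3 we determine the residue classes on which (1.3) vanishes, and prove that it has only finitely many other zeros. This proves (1.2), and its analogue for the Eisenstein series attached to a pair of Dirichlet characters.

## §2. Taylor Coefficients at a Supersingular Prime

Throughout this section $p\ge5$ is prime. We write $v$ for the valuation on $\mathbb C_p$ with $v(p)=1$, $\mathcal O$ for its ring of integers, and $\mathfrak m$ for the maximal ideal of $\mathcal O$. Let
$$E:\ y^2=4x^3-Ax-B \tag{2.1}$$
be an elliptic curve satisfying the following hypothesis.

**(H)** *$A$ and $B$ are integers of a finite unramified extension of $\mathbb Q_p$, the number $A^3-27B^2$ is a unit, and the reduction of $E$ is supersingular.*

We recall some facts from Silverman [18, Chaps. IV, V, VII]. The points of $E(\mathbb C_p)$ which reduce to the origin are parametrized by $t=-2x/y\in\mathfrak m$. Both $t^2x$ and $t^3y$ are units of $\mathcal O[[t]]$. We denote the formal group law by $\oplus$, and multiplication by $p$ by $[p](t)=pt+\cdots$.

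Since the reduction is supersingular, the formal group has height $2$ and contains all the $p$-power torsion of $E$. We therefore regard $E[p]\cong(\mathbb Z/p)^2$ and $E[p^\infty]\cong(\mathbb Q_p/\mathbb Z_p)^2$ as subsets of $\mathfrak m$. Since the ground field is unramified, we also have
$$[p](t)\equiv t^{p^2}\cdot(\text{a unit of }\mathcal O[[t]])\pmod{p\,\mathcal O[[t]]}. \tag{2.2}$$

Let $\mathcal B=\mathcal O[[t]][1/p]$ be the ring of power series with bounded coefficients. It is stable under $f(t)\mapsto f(t\oplus u)$ for $u\in\mathfrak m$. Let $D$ be the invariant derivation, normalized by $(Dt)(0)=1$. It maps $\mathcal O[[t]]$ into itself, and
$$D(f\circ[p])=p\,(Df)\circ[p]. \tag{2.3}$$

The goal of this section is the following form of the Skolem–Mahler–Lech Theorem.

**Theorem 2.1.** *Assume (H). Let $g\in\mathcal B$ satisfy*
$$\sum_{u\in E[p]}g(t\oplus u)=p^2c\;g([p](t)) \tag{2.4}$$
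*for some $c\in\mathfrak m$. Then there is an integer $M\ge1$ with the following property. In each residue class modulo $M$, the number $(D^mg)(0)$ vanishes either for all $m\ge0$ or for only finitely many $m$.*

We will write $g$ as a sum of eigenfunctions for translation by $E[p]$. The main point is that all the nontrivial eigenfunctions contribute terms of the same $p$-adic order of growth. We begin with the torsion points.

**Lemma 2.2.** *A point of exact order $p^n$, $n\ge1$, has valuation*
$$\frac1{p^{2n-2}(p^2-1)}.$$

**Proof.** By (2.2), the part of the Newton polygon of $[p](t)$ with negative slope is the segment from $(1,1)$ to $(p^2,0)$. This gives the case $n=1$. If $0<v(u)<1$, the corresponding part for $[p](t)-u$ is the segment from $(0,v(u))$ to $(p^2,0)$. Hence every solution of $[p](t)=u$ has valuation $v(u)/p^2$, and the lemma follows by induction. ∎

The next statement is Cartier duality. It expresses the identification of the Tate module of the dual $p$-divisible group with the group of homomorphisms, over $\mathcal O$, into the formal multiplicative group.

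**Theorem 2.3.** (Tate [19, §§2, 4]) *For every homomorphism $\psi:E[p^\infty]\to\mathbb C_p^\times$ there is a series $e\in1+t\,\mathcal O[[t]]$ such that*
$$e(s\oplus t)=e(s)\,e(t),\qquad e(u)=\psi(u)\quad\text{for all }u\in E[p^\infty].$$

Differentiating the first identity in $s$ at $s=0$ gives
$$De=\gamma\,e,\qquad \gamma=e'(0). \tag{2.5}$$

**Proposition 2.4.** *If $\psi$ is nontrivial on $E[p]$, then*
$$v(\gamma)=\frac p{p^2-1}.$$

**Proof.** The series $e$ is not constant, so $\gamma\ne0$ by (2.5). Write
$$e(t)-1=\sum_{i\ge1}b_it^i,\qquad b_1=\gamma.$$
We first find the zeros of this series in $\mathfrak m$. They are simple, by (2.5). If $e(u)=1$, then $e([p^n](u))=1$ for all $n$. Since $[p^n](u)\to0$ and the zero at the origin is isolated, $u$ lies in $E[p^\infty]$. The zeros are thus exactly the points of $\ker\psi$.

Identify $E[p^\infty]$ with $(\mathbb Q_p/\mathbb Z_p)^2$, and the group of $p$-power roots of unity with $\mathbb Q_p/\mathbb Z_p$. Then $\psi$ is given by a vector in $\mathbb Z_p^2$. This vector is not divisible by $p$, because $\psi$ is nontrivial on $E[p]$. Hence $\psi$ is onto and $\ker\psi\cong\mathbb Q_p/\mathbb Z_p$. In particular the kernel has $(p-1)p^{n-1}$ points of exact order $p^n$, and Lemma 2.2 gives
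$$\sum_{u\in\ker\psi\setminus\{0\}}v(u)=\sum_{n\ge1}\frac{(p-1)p^{n-1}}{p^{2n-2}(p^2-1)}=\frac p{p^2-1}. \tag{2.6}$$

For $\sigma>0$ put $V(\sigma)=\min_i\,(v(b_i)+i\sigma)$. This function is continuous and piecewise linear, and equals $v(\gamma)+\sigma$ for large $\sigma$. Its slope at a point $\sigma$ which is not a corner is the number of zeros of valuation greater than $\sigma$, see Robert [16, Chap. 6]. Therefore
$$V(\sigma)=v(\gamma)+\sigma-\sum_{u\in\ker\psi\setminus\{0\}}\max\{v(u)-\sigma,\,0\}.$$
Letting $\sigma\downarrow0$ and using (2.6), we obtain
$$\inf_iv(b_i)=v(\gamma)-\frac p{p^2-1}.$$

The left side is nonnegative. It is also at most $v(e(u)-1)$ for every $u\in\mathfrak m$. As $\psi$ is onto, $e(u)$ can be a primitive $p^n$-th root of unity for any $n$, and then $v(e(u)-1)=1/(p^{n-1}(p-1))$. So the left side is zero. ∎

**Lemma 2.5.** *If $f\in\mathcal B$ and $f(t\oplus u)=f(t)$ for all $u\in E[p]$, then $f=f_0\circ[p]$ for some $f_0\in\mathcal B$.*

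**Proof.** We may assume that $f\in\mathcal O[[t]]$. By (2.2), every element of $\mathcal O[[t]]$ is congruent modulo $p$ to a sum $\sum_{i<p^2}t^if_i([p](t))$ with $f_i\in\mathcal O[[t]]$. Since $\mathcal O[[t]]$ is $p$-adically complete, successive approximation gives an equality
$$f(t)=\sum_{i=0}^{p^2-1}t^if_i([p](t)),\qquad f_i\in\mathcal O[[t]].$$
Fix $s\in\mathfrak m$. The polynomial $\sum_i f_i([p](s))X^i$ has degree less than $p^2$, and takes the value $f(s)$ at the $p^2$ distinct points $s\oplus u$, $u\in E[p]$. It is therefore constant. Thus $f(s)=f_0([p](s))$ for all $s\in\mathfrak m$. ∎

We call a function on $\mathbb Z_p$ *analytic* if it is given by a single power series over $\mathbb C_p$ whose coefficients tend to zero. The analytic functions form a ring, which is stable under the substitutions $n\mapsto r+Mn$ with $r,M\in\mathbb Z$. By Strassman's Theorem, an analytic function which is not identically zero has finitely many zeros in $\mathbb Z_p$, see [16, Chap. 6].

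**Lemma 2.6.** *If $v(\beta)>1/(p-1)$ and $(d_i)$ is a bounded sequence in $\mathbb C_p$, then*
$$n\mapsto\sum_{i\ge0}\binom ni\beta^id_i$$
*is analytic.*

**Proof.** We have $v(i!)\le i/(p-1)$. So the $i$-th term is a polynomial in $n$ whose coefficients have valuation at least $v(d_i)+i\,(v(\beta)-1/(p-1))$. This tends to infinity with $i$. ∎

**Proof of Theorem 2.1.** For each character $\psi$ of $E[p]$ put
$$g_\psi(t)=p^{-2}\sum_{u\in E[p]}\psi(u)^{-1}g(t\oplus u).$$
Then $g_\psi\in\mathcal B$, $g=\sum_\psi g_\psi$, and $g_\psi(t\oplus u)=\psi(u)g_\psi(t)$ for $u\in E[p]$.

For the trivial character, (2.4) says that $g_1=c\,g\circ[p]$. Hence by (2.3)
$$(D^mg_1)(0)=cp^m(D^mg)(0). \tag{2.7}$$

Now let $\psi\ne1$. Extend $\psi$ to $E[p^\infty]$, which is possible because $\mathbb C_p^\times$ is divisible. Let $e_\psi$ and $\gamma_\psi$ be as in Theorem 2.3 and (2.5). The series $e_\psi$ is a unit of $\mathcal O[[t]]$, and $g_\psi/e_\psi$ is invariant under $E[p]$. By Lemma 2.5,
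$$g_\psi=e_\psi\cdot(f_\psi\circ[p])$$
with $f_\psi\in\mathcal B$. From (2.3) and (2.5) we get
$$D^mg_\psi=e_\psi\cdot\big(((\gamma_\psi+pD)^mf_\psi)\circ[p]\big).$$
Evaluation at $t=0$ gives
$$(D^mg_\psi)(0)=\gamma_\psi^m\,\Phi_\psi(m),\qquad \Phi_\psi(m)=\sum_{i\ge0}\binom mi\Big(\frac p{\gamma_\psi}\Big)^i(D^if_\psi)(0). \tag{2.8}$$
The numbers $(D^if_\psi)(0)$ are bounded, since $D$ preserves $\mathcal O[[t]]$. By Proposition 2.4 and $p\ge5$,
$$v(p/\gamma_\psi)=1-\frac p{p^2-1}\ge\frac{19}{24}>\frac1{p-1}.$$
So $\Phi_\psi$ is analytic, by Lemma 2.6.

Let $\gamma$ be one of the $\gamma_\psi$, and put $\eta_\psi=\gamma_\psi/\gamma$. By Proposition 2.4 every $\eta_\psi$ is a unit. Adding (2.7) and (2.8), we arrive at
$$(1-cp^m)\,\gamma^{-m}\,(D^mg)(0)=\sum_{\psi\ne1}\eta_\psi^m\,\Phi_\psi(m),\qquad m\ge0. \tag{2.9}$$

The residue field of $\mathbb C_p$ is algebraic over $\mathbb F_p$, so some power of each $\eta_\psi$ lies in $1+\mathfrak m$. The $p^s$-th powers of an element of $1+\mathfrak m$ tend to $1$. We can therefore choose $M$ with $v(\eta_\psi^M-1)\ge1$ for all $\psi\ne1$. By Lemma 2.6, the function $n\mapsto\eta_\psi^{Mn}$ is then analytic.

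Consequently, for fixed $r\in\{0,\dots,M-1\}$ and $m=r+Mn$, the right side of (2.9) is an analytic function of $n$. It vanishes identically or has finitely many zeros. Since $1-cp^m\ne0$, the theorem follows. ∎

**Remark 1.** Supersingularity enters twice. It makes the valuations of the $\gamma_\psi$ equal, so that no term of (2.9) is exponentially smaller than another. It also puts all of $E[p]$ in the formal group. This is what allows the trace in (2.4) to involve $g$ itself, and not a function on an isogenous curve.

## §3. Zeros of Eisenstein Series

Let $\Lambda\subset\mathbb C$ be a lattice, let $N\ge1$, and let $\chi$ be a Dirichlet character modulo $N$. In this section $a:\Lambda\to\mathbb C$ is a function which is periodic modulo $N\Lambda$ and satisfies
$$a(d\omega)=\chi(d)\,a(\omega)\qquad\text{for }\omega\in\Lambda,\ d\in\mathbb Z,\ \gcd(d,N)=1. \tag{3.1}$$
We extend $a$ by zero to $\mathbb C$, where it is still periodic modulo $N\Lambda$. We define $S_k$ by (1.3).

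Let $W$ be the group of roots of unity $\zeta$ with $\zeta\,\mathbb Q\Lambda=\mathbb Q\Lambda$, and let $w$ be its order. Thus $w=4$ if the ratio of the periods of $\Lambda$ lies in $\mathbb Q(i)$, $w=6$ if it lies in $\mathbb Q(\rho)$, and $w=2$ otherwise. For $r\in\mathbb Z/w\mathbb Z$ set
$$a_r(\omega)=\sum_{\zeta\in W}\zeta^{-r}a(\zeta\omega).$$

**Theorem 3.1.** *Let $r\in\mathbb Z/w\mathbb Z$. If $a_r$ vanishes identically, then $S_k=0$ for all $k\ge3$ with $k\equiv r\pmod w$. Otherwise $S_k=0$ for only finitely many such $k$.*

The two cases of most interest are the following.

**Corollary 3.2.** *A non-elliptic point of the upper half-plane is a zero of $G_k$ for only finitely many even $k$.*

**Corollary 3.3.** *Let $\chi_1,\chi_2$ be Dirichlet characters, and let $\tau$ be a point of the upper half-plane outside $\mathbb Q(i)\cup\mathbb Q(\rho)$. Among the $k\ge3$ with $(-1)^k=\chi_1(-1)\chi_2(-1)$, only finitely many satisfy*
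$$\sum_{(m,n)\ne(0,0)}\frac{\chi_1(m)\chi_2(n)}{(m\tau+n)^k}=0.$$

Replacing $\omega$ by $\zeta\omega$ in (1.3) and averaging over $W$ gives
$$S_k=\frac1w\sum_{\omega\ne0}a_r(\omega)\,\omega^{-k},\qquad k\equiv r\pmod w. \tag{3.2}$$
This proves the first assertion of Theorem 3.1. For the second we distinguish two kinds of lattices. We say that $\Lambda$ *has a repeated modulus* if it contains vectors $\omega_1\ne\pm\omega_2$ with $|\omega_1|=|\omega_2|$. Such vectors are linearly independent over $\mathbb R$.

**Proposition 3.4.** *Theorem 3.1 holds if $\Lambda$ has no repeated modulus.*

**Proof.** In this case $w=2$. Indeed, if $\zeta\in W\setminus\{\pm1\}$ and $\omega\in\Lambda\setminus\{0\}$, then a common integer multiple of $\omega$ and $\zeta\omega$ gives a repeated modulus.

Suppose that $a_r$ is not identically zero. Being periodic, it is nonzero at some $\omega_0\in\Lambda\setminus\{0\}$, and we take $|\omega_0|$ minimal. The only terms of (3.2) of this modulus are those at $\pm\omega_0$, and they are equal. By dominated convergence,
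$$\omega_0^kS_k\to a_r(\omega_0)\ne0$$
as $k\to\infty$ with $k\equiv r\pmod2$. ∎

When there is a repeated modulus, the largest terms may cancel. But a repeated modulus is also what lets us apply the next result.

**Theorem 3.5.** (Elkies [4]) *An elliptic curve over a number field with a real embedding has supersingular reduction at infinitely many primes.*

Put $L=N\Lambda$. Let
$$E_L:\ y^2=4x^3-g_2(L)\,x-g_3(L)$$
be the elliptic curve uniformized by $\mathbb C/L$. Let $\Omega\subset\mathbb C$ be the algebraic closure of the field generated by $g_2(L)$, $g_3(L)$ and the values of $a$. This field is countable. It contains the roots of unity and the coordinates of the torsion points of $E_L$.

**Proposition 3.6.** *Assume that $\Lambda$ has a repeated modulus. Then there are a prime $p\ge5$ not dividing $N$, and an embedding $\iota:\Omega\to\mathbb C_p$, such that the image of $E_L$ under $\iota$ is isomorphic over $\mathbb C_p$ to a curve satisfying (H).*

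**Proof.** The field $\mathbb C_p$ is algebraically closed and has uncountable transcendence degree. Hence any embedding of a subfield of $\Omega$ into $\mathbb C_p$ extends to $\Omega$. It thus suffices to find $p$, and an embedding of a subfield containing $j=j(L)$, which sends $j$ to the invariant of a curve satisfying (H).

**Case 1.** *$j$ is transcendental.* Take any $p\ge5$ not dividing $N$, and a supersingular curve of the form (2.1) over $\mathbb F_{p^2}$. Lift its coefficients to integers $A,B$ of the unramified quadratic extension of $\mathbb Q_p$. Each residue class is uncountable, so we may choose $A$ and $B$ algebraically independent over $\mathbb Q$. The lifted curve satisfies (H), and its invariant is transcendental. We send $j$ to this invariant.

**Case 2.** *$j$ is algebraic.* Choose independent vectors $\omega_1,\omega_2\in L$ of equal modulus, ordered so that $\tau'=\omega_1/\omega_2$ lies in the upper half-plane. Since $|\tau'|=1$,
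$$\overline{j(\tau')}=j(-\overline{\tau'})=j(-1/\tau')=j(\tau').$$
So $j'=j(\tau')$ is real. The lattice $\mathbb Z\omega_1+\mathbb Z\omega_2$ has finite index in $L$. Hence $j'$ is algebraic, and curves with invariants $j$ and $j'$ are isogenous.

Let $E'$ be a curve over the real number field $\mathbb Q(j')$ with invariant $j'$. Let $E$ be a curve of the form (2.1) over $\mathbb Q(j)$ with invariant $j$. Choose a number field $K\subset\Omega$ over which both curves and an isogeny between them are defined.

By Theorem 3.5, $E'$ has supersingular reduction at infinitely many primes of $K$. The same is true of $E$, because supersingular reduction is preserved by isogenies. We discard the finitely many primes which divide $6N$, which are ramified over $\mathbb Q$, or at which $A$ or $B$ is not integral or $A^3-27B^2$ is not a unit. If $\mathfrak p$ is one of the remaining primes, then $E$ satisfies (H) over $K_{\mathfrak p}$. We use the embedding $K\to K_{\mathfrak p}\subset\mathbb C_p$. ∎

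We can now prove the structure theorem for the sequence $S_k$.

**Proposition 3.7.** *Assume that $\Lambda$ has a repeated modulus. Then there is an $M\ge1$ such that, in each residue class modulo $M$, the sum $S_k$ vanishes either for all $k\ge3$ or for only finitely many $k$.*

**Proof.** Let $\wp$ be the Weierstrass function of $L$, and put
$$h(z)=\sum_{\omega\in\Lambda}\frac{a(\omega)}{(\omega-z)^3}=\frac12\sum_{u\in\Lambda/L}a(u)\,\wp'(z-u).$$
This is a rational function on $E_L$, defined over $\Omega$, with poles in $E_L[N]$. Near the origin,
$$h(z)=-\frac{a(0)}{z^3}+\sum_{m\ge0}\binom{m+2}2S_{m+3}\,z^m.$$
It follows that $g(z)=h(z)-8h(2z)$ has its poles in $E_L[2N]\setminus\{0\}$, and that
$$g^{(m)}(0)=\tfrac12\,(m+2)!\,(1-2^{m+3})\,S_{m+3},\qquad m\ge0. \tag{3.3}$$

Let $p$ and $\iota$ be as in Proposition 3.6. We first compute the trace of $g$ over the $p$-torsion. Since $p\nmid N$, the map $L/pL\to\Lambda/p\Lambda$ is bijective. Therefore, as $\omega$ runs over $\Lambda$ and $u$ over representatives of $p^{-1}L/L$, the vector $\omega'=p(\omega-u)$ runs once over $\Lambda$. Moreover $\omega'\equiv p\omega\pmod L$, so $a(\omega')=\chi(p)a(\omega)$ by (3.1). Hence
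$$\sum_{u\in p^{-1}L/L}h(z+u)=p^3\chi(p)^{-1}\sum_{\omega'\in\Lambda}\frac{a(\omega')}{(\omega'-pz)^3}=p^3\chi(p)^{-1}h(pz).$$
Multiplication by $2$ permutes $p^{-1}L/L$, so the same identity holds for $h(2z)$. Thus
$$\sum_{u\in E_L[p]}g(z+u)=p^3\chi(p)^{-1}g(pz). \tag{3.4}$$

Equation (3.4) is an identity between rational functions defined over $\Omega$. The operator $d/dz$ is an invariant derivation on $E_L$, also defined over $\Omega$. We transport both, by $\iota$ and the isomorphism of Proposition 3.6, to a curve $E$ satisfying (H). Then $g$ becomes a rational function $\tilde g$ on $E$ with poles in $E[2N]\setminus\{0\}$. The derivation $d/dz$ becomes $\kappa D$ for some $\kappa\in\mathbb C_p^\times$. In particular
$$\iota\big(g^{(m)}(0)\big)=\kappa^m(D^m\tilde g)(0). \tag{3.5}$$

We claim that the expansion of $\tilde g$ in $t$ lies in $\mathcal B$. For a large enough integer $\ell$ we can write
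$$\tilde g=R(x,y)\prod_{u\in E[2N]\setminus\{0\}}(x-x(u))^{-\ell}$$
with $R\in\mathbb C_p[x,y]$. Since $p\nmid2N$, none of these points $u$ reduces to the origin, and so $x(u)\in\mathcal O$. Each $t^2(x-x(u))$ is then a unit of $\mathcal O[[t]]$. It follows that $\tilde g\in\mathcal B[1/t]$. As $\tilde g$ is regular at the origin, the claim follows.

By (3.4), the series $\tilde g$ satisfies (2.4) with $c=p\,\iota(\chi(p))^{-1}\in\mathfrak m$. The proposition now follows from Theorem 2.1, together with (3.3) and (3.5). ∎

It remains to decide on which progressions $S_k$ can vanish. The next result is the counterpart, for infinite sums, of the separation of terms in Pinkus [14, Propositions 3.9 and 3.10].

**Proposition 3.8.** *Let $q\ge3$, and let $M$ be a positive multiple of $w$. If $S_{q+Mn}=0$ for all $n\ge0$, then $a_q$ vanishes identically.*

**Proof.** The series
$$F(X)=\sum_{\omega\in\Lambda\setminus\{0\}}\frac{a(\omega)\,\omega^{-q}}{1-X\omega^{-M}}$$
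defines a meromorphic function on $\mathbb C$, with at most simple poles at the points $\omega^M$. Its Taylor coefficients at the origin are the numbers $S_{q+Mn}$. So $F=0$, and all its residues vanish. This means that
$$\sum_{\zeta^M=1}\zeta^{-q}a(\zeta\omega)=0\qquad\text{for all }\omega\ne0. \tag{3.6}$$

If $\zeta^M=1$ and $\zeta\notin W$, then $\mathbb Q\Lambda\cap\zeta^{-1}\mathbb Q\Lambda$ is a proper subspace of the rational plane $\mathbb Q\Lambda$. Let $U$ be the union of $\{0\}$ and these finitely many subspaces. For $\omega\in\mathbb Q\Lambda\setminus U$, the terms of (3.6) with $\zeta\notin W$ are zero. Hence $a_q(\omega)=0$ for such $\omega$.

Now $a_q$ is supported in $\mathbb Q\Lambda$, and is periodic modulo the lattice $\bigcap_{\zeta\in W}\zeta L$. No coset of this lattice is contained in a finite union of lines. So $a_q$ vanishes everywhere. ∎

**Proof of Theorem 3.1.** By (3.2) and Proposition 3.4, we need only prove the second assertion for a lattice with a repeated modulus. Let $M$ be as in Proposition 3.7. The conclusion of that proposition persists if $M$ is replaced by a multiple, so we may assume that $w\mid M$.

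Suppose that $S_k=0$ for infinitely many $k\equiv r\pmod w$. Infinitely many of these $k$ lie in one residue class modulo $M$. By Proposition 3.7 there is a $q\ge3$, with $q\equiv r\pmod w$, such that $S_{q+Mn}=0$ for all $n\ge0$. By Proposition 3.8, $a_r$ vanishes identically. ∎

**Proof of Corollary 3.2.** Take $\Lambda=\mathbb Z\tau+\mathbb Z$, $N=1$, and $a=1$ on $\Lambda$. Then $S_k=G_k(\tau)$. Suppose that this vanishes for infinitely many even $k$. By Theorem 3.1, $a_r$ vanishes identically for some even $r$. For $\omega\in\Lambda$ we have
$$\tfrac12a_r(\omega)=\begin{cases}1,&w=2,\\ 1+i^{-r}a(i\omega),&w=4,\\ 1+\rho^{-r}a(\rho\omega)+\rho^{-2r}a(\rho^2\omega),&w=6.\end{cases}$$
So $w\ne2$. If $w=4$, then $a(i\omega)\ne0$ for all $\omega\in\Lambda$, and hence $i\Lambda=\Lambda$. If $w=6$, then $a(\rho\omega)\ne0$ for all $\omega\in\Lambda$, because $1$ and $1+\rho^{-2r}$ are nonzero. Hence $\rho\Lambda=\Lambda$.

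The rings $\mathbb Z[i]$ and $\mathbb Z[\rho]$ are principal ideal domains. So $\Lambda$ is homothetic to one of them, and $\tau$ is elliptic. ∎

**Proof of Corollary 3.3.** Let $N$ be a common multiple of the moduli of $\chi_1$ and $\chi_2$. On $\Lambda=\mathbb Z\tau+\mathbb Z$ put $a(m\tau+n)=\chi_1(m)\chi_2(n)$. Then (3.1) holds with $\chi=\chi_1\chi_2$, and $w=2$. If $(-1)^r=\chi(-1)$, then $a_r(\tau+1)=2$. Now apply Theorem 3.1. ∎

**Remark 2.** Let $J$ be an infinite set of even integers $k\ge4$. The series $G_k$, $k\in J$, have no common zero in the upper half-plane if and only if $J$ contains a multiple of $4$ and a multiple of $6$. Indeed, by Corollary 3.2 only $i$ and $\rho$ need be examined. For $4\mid k$ the value $G_k(i)$ is four times an absolutely convergent Euler product over the primes of $\mathbb Z[i]$, and is therefore nonzero. In the same way $G_k(\rho)\ne0$ for $6\mid k$.

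**Remark 3.** In terms of Gekeler's polynomials, Corollary 3.2 says that every nonzero polynomial in $\mathbb Q[X]$ is coprime to all but finitely many $\varphi_k$. In terms of elliptic functions, it says that if $g_2g_3\ne0$, then all but finitely many of the coefficients of $z^2,z^4,z^6,\dots$ in the Laurent series of $\wp$ are nonzero.

**Remark 4.** Strassman's Theorem bounds the number of zeros of an analytic function, but not the size of its integer zeros. Our proof therefore gives no bound for the largest weight at which $G_k(\tau)=0$. It does not decide whether two different $G_k$ can share a non-elliptic zero, or whether the $\varphi_k$ are irreducible.
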